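# Hamiltonian dilations of time-dependent quantum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a continuous path of quantum channels on a matrix algebra is exactly the reduced dynamics of a time-independent Hamiltonian. A nondegenerate path has such a dilation if and only if it is uniformly continuous. For time-dependent Lindblad equations we find a necessary and sufficient condition on the initial generator for a dilation to exist regardless of the later driving.

## Introduction

Davies proved that every quantum dynamical semigroup on a matrix algebra is the reduced dynamics of a strongly continuous unitary group [4, Ch. 9, Theorem 4.3]. For a continuous family with no semigroup law he obtained only a limit of such dynamics [5]. Whether the limit is necessary is recorded as an open question in [9], with reference to [5, p. 335].

We answer this question for finite-dimensional systems evolving in forward time. The limit is necessary even for a qubit master equation with polynomial coefficients and full Kraus rank (Example 5.7). It can be removed for every nondegenerate uniformly continuous path (Theorem 1.9), and for sufficiently smooth paths of lower rank that satisfy a spanning condition (Theorem 4.1). Our main result identifies exactly those initial generators from which every mildly regular master equation can be dilated (Theorem 5.4).

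The last two results rest on a method for making a kernel positive definite by multiplying it by a stationary one (Theorem 2.4). We do not classify individual degenerate paths, and we do not require Hamiltonians to be bounded below.

## 1. Stationary Stinespring isometries

Let $H=\mathbb C^d$ and $M_d=\mathcal B(H)$. Inner products are linear in the second variable. A *channel* is a completely positive trace-preserving map of $M_d$. A *dynamical map* is a continuous family $\Lambda=\{\Lambda_t:t\ge0\}$ of channels with $\Lambda_0=\mathrm{id}$.

**Definition 1.1.** *A dynamical map is **Hamiltonian** if there are a separable Hilbert space $\mathcal F$, a unit vector $\Omega\in\mathcal F$, and a strongly continuous unitary group $U$ on $H\otimes\mathcal F$ such that*
$$\Lambda_t(\rho)=\operatorname{tr}_{\mathcal F}\,U_t(\rho\otimes|\Omega\rangle\langle\Omega|)U_t^*,\qquad t\ge0.\tag{1.2}$$
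*It is Hamiltonian on $[0,T]$ if (1.2) can be achieved for $t\le T$.*

*Remarks 1.3.* By purification, mixed normal states of the environment give nothing more. The limit formula of [5] has the form
$$\Lambda_t^*(x)=\lim_n V_n^*U_t^*(x\otimes1)U_tV_n,$$
where the $V_n$ are isometries. If a single isometry $V$ suffices, then setting $t=0$ forces $V\xi=\xi\otimes\Omega$. Thus removing the limit amounts to (1.2).

The closest earlier results each give up one requirement of Definition 1.1. Dive, Mintert and Burgarth [6] dilate analytic paths using a time-dependent Hamiltonian, and vom Ende [8] approximates Lipschitz paths in the same way. Burgarth, Facchi and Hillier [3] make the Hamiltonian time-independent by adding Howland's clock [12], but need either a singular state or a discontinuous group. To our knowledge, no general existence theorem for (1.2) was available beyond semigroups.

A *Stinespring isometry* for a channel $\Phi$ is an isometry $V:H\to H\otimes\mathcal F$ with $\Phi(\rho)=\operatorname{tr}_{\mathcal F}V\rho V^*$. We use the standard uniqueness theorem: any other Stinespring isometry for $\Phi$ has the form $(1\otimes T)V$, where $T$ is a partial isometry.

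**Proposition 1.4.** *$\Lambda$ is Hamiltonian if and only if the channels $\Lambda_t$ have Stinespring isometries $W_t:H\to H\otimes\mathcal F$ such that*
$$W_s^*W_t=G(t-s),\qquad s,t\ge0,\tag{1.5}$$
*for some function $G:\mathbb R\to M_d$ which is continuous at $0$.*

*Proof.* Given (1.2), take $W_t\xi=U_t(\xi\otimes\Omega)$.

Conversely, (1.5) makes $t\mapsto W_t$ continuous, so we may take $\mathcal F$ separable. Let $\mathcal M$ be the closed span of the ranges of the $W_t$. By (1.5), the formula $S_hW_t\xi=W_{t+h}\xi$ defines a strongly continuous semigroup of isometries on $\mathcal M$. Every such semigroup extends to a strongly continuous unitary group on a larger separable space $\mathcal M'$ [16].

After replacing $\mathcal F$ by $\mathcal F\oplus\ell^2$, we may assume $\mathcal M\subseteq\mathcal M'\subseteq H\otimes\mathcal F$. Extend the group by the identity on the complement of $\mathcal M'$. Then $W_t=U_tW_0$, and $W_0\xi=\xi\otimes\Omega$ because $\Lambda_0=\mathrm{id}$. ∎

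**Corollary 1.6.** *Countable convex combinations of Hamiltonian dynamical maps are Hamiltonian. So is every dynamical map which is affine on each interval $[j\eta,(j+1)\eta]$, for some $\eta>0$.*

*Proof.* For the first assertion take a weighted direct sum of the isometries.

For the second, let $V_j:H\to H\otimes\mathbb C^{d^2}$ be a Stinespring isometry for $\Lambda_{j\eta}$. Define $W_t\xi\in L^2(\mathbb R;H\otimes\mathbb C^{d^2})$ by
$$(W_t\xi)(y)=\eta^{-1/2}\,1_{(t-\eta,t]}(y)\,V_{\lceil y/\eta\rceil}\xi .$$
This is a Stinespring isometry for $\Lambda_t$, and $W_s^*W_t=(1-|t-s|/\eta)_+1$. ∎

Fix a basis $B_0=1,B_1,\dots,B_{d^2-1}$ of $M_d$ with $B_p$ traceless for $p\ge1$. Every Hermiticity-preserving linear map has a unique Hermitian *process matrix* $\chi$, defined by
$$\rho\mapsto\sum_{p,q}\chi_{pq}B_p\rho B_q^*.\tag{1.7}$$
The map is completely positive exactly when $\chi\ge0$. A channel is *interior* if $\chi$ is invertible. These are the interior points of the set of channels in its affine span.

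A *Lindblad generator* is a map
$$\mathcal L(\rho)=K\rho+\rho K^*+\sum_jL_j\rho L_j^*,\qquad K+K^*+\sum_jL_j^*L_j=0.\tag{1.8}$$
Equivalently, $\mathcal L$ preserves Hermiticity, annihilates the trace, and has a positive semidefinite block $\kappa=(\chi_{pq})_{p,q\ge1}$ [11]. In particular $\Lambda_0'$ is a Lindblad generator whenever it exists. The *jump space*
$$\mathcal J(\mathcal L)=\operatorname{span}\{1,L_1,L_2,\dots\}=\mathbb C1+\Big\{\sum_{p\ge1}x_pB_p:x\in\operatorname{ran}\kappa\Big\}$$
depends only on $\mathcal L$.

**Theorem 1.9.** *Suppose that $\mathcal L=\Lambda_0'$ exists and $\mathcal J(\mathcal L)=M_d$. Suppose also that for every $\varepsilon>0$ the closure of $\{\Lambda_t:t\ge\varepsilon\}$ consists of interior channels. Then $\Lambda$ is Hamiltonian if and only if it is uniformly continuous.*

*Proof.* Necessity holds because (1.5) makes $\|W_{t+h}-W_t\|$ independent of $t$.

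For sufficiency put $N_t=(\Lambda_t-\mathrm{id})/t$ and $N_0=\mathcal L$. The block $\kappa$ of $N_t$ is bounded below by a positive constant for small $t$. Taking a Schur complement, we find $a>0$ such that $\mathrm{id}+aN_t$ is an interior channel for $0\le t\le a$.

Put $\Phi_t=\mathrm{id}+aN_t$ for $t\le a$ and $\Phi_t=\Lambda_t$ for $t\ge a$. Then
$$\Lambda_t=(1-p(t))\,\mathrm{id}+p(t)\Phi_t,\qquad p(t)=\min(t/a,1).$$
The path $\Phi$ is uniformly continuous and stays at distance at least $r>0$ from the boundary of the set of channels.

Call a uniformly continuous path $\Psi$ of channels *good* if $(1-p)\,\mathrm{id}+p\Psi$ is Hamiltonian. We claim that every uniformly continuous path $\Psi$ of channels is a uniform limit of good paths.

Interpolate $(1-p)\,\mathrm{id}+p\Psi$ linearly on the grid of mesh $\eta=a/m$, where $m\in\mathbb N$. Since $p$ is affine on each grid interval, the interpolant equals $(1-p)\,\mathrm{id}+p\tilde\Psi$, where $\tilde\Psi_t$ is a convex combination of the values of $\Psi$ at the two adjacent grid points. The path $\tilde\Psi$ equals $\Psi_\eta$ on $[0,\eta]$ and is Lipschitz. It is good by Corollary 1.6, and tends uniformly to $\Psi$ as $m\to\infty$.

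Now put $\Phi^1=\Phi$. Given $\Phi^n$, choose a good path $\Psi^n$ within $2^{-n-1}r$ of it, and put $\Phi^{n+1}=2\Phi^n-\Psi^n$. Each $\Phi^n$ is within $r/2$ of $\Phi$, so it consists of channels and the construction continues. We obtain $\Phi=\sum_n2^{-n}\Psi^n$, and Corollary 1.6 completes the proof. ∎

*Remark 1.10.* To obtain a dilation on $[0,T]$, compose $\Lambda$ with a smooth nondecreasing change of time which is the identity on $[0,T]$ and eventually constant. Uniformity at infinity is then automatic. The same device applies to the theorems below.

## 2. Negligible kernels

On the boundary of the set of channels the preceding argument is unavailable, and we solve (1.5) directly. The equation is linear in the inner products of the environment vectors. The difficulty is to make these inner products positive definite.

Let $\mathcal P$ be the set of continuous positive definite functions on $\mathbb R$. For a scalar or matrix kernel put $D^\dagger(s,t)=D(t,s)^*$. If $D$ is scalar and $k\in\mathcal P$, write $D\prec k$ on an interval $J$ when
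$$\begin{pmatrix}k(t-s)&D(s,t)\\ D^\dagger(s,t)&k(t-s)\end{pmatrix}$$
is a positive definite kernel on $J$. Equivalently, for finitely supported functions $x,y$ on $J$,
$$\Big|\sum_{s,t}\overline{x(s)}D(s,t)y(t)\Big|^2\le k[x]\,k[y],\qquad k[x]=\sum_{s,t}\overline{x(s)}k(t-s)x(t).\tag{2.1}$$
Domination by stationary kernels is a familiar device in the theory of harmonizable processes [1, 13].

If $D\prec k$ and $D'\prec k'$, then
$$|D|\le k(0),\quad D^\dagger\prec k,\quad zD\prec|z|k,\quad D+D'\prec k+k',\quad DD'\prec kk'.\tag{2.2}$$
The last rule is the Schur product theorem. The rule for sums extends to series and integrals, provided the values $k(0)$ are summable or integrable.

**Definition 2.3.** *Let $X\subseteq[0,\infty)$ be an interval, and let $D(s,t)$ be defined for $s,t\in X$ with $|s-t|$ less than some constant. We call $D$ **controlled** on $X$ if there are $\eta>0$ and $k\in\mathcal P$ such that $D\prec k$ on every subinterval of $X$ of length at most $\eta$. We call $D$ **negligible** if $\eta$ and $k$ can be chosen with $k(0)$ arbitrarily small.*

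These terms apply entrywise to matrices, and $X=[0,\infty)$ unless another interval is named. By (2.2), the controlled kernels form an algebra and the negligible kernels form an ideal in it. Both classes are closed under $\dagger$. Either property can be checked separately on $[0,a]$ and $[a/2,\infty)$, by adding the two majorants.

If $N$ is a negligible $n\times n$ kernel, then $1+N$ has a controlled inverse near the diagonal. Indeed, choose a common majorant $k$ for its entries with $nk(0)<1$. The entries of $N^m$ have majorant $n^{m-1}k^m$, so the Neumann series converges.

**Theorem 2.4.** *Let $D=D^\dagger$ be a negligible $n\times n$ kernel. There is $g\in\mathcal P$, with $g(0)=1$ and arbitrarily small support, such that*
$$g(t-s)\,(1+D(s,t))$$
*is positive definite on $[0,\infty)$. The product is read as zero where $g$ vanishes.*

*Proof.* Choose a small $\eta$ and a common majorant $k_0$ for the entries of $D$, such that $k=nk_0$ satisfies $k(0)<1$. For a finitely supported function $x=(x_1,\dots,x_n)$ on an interval of length at most $\eta$, the quadratic form of $D$ is real. By (2.1) its absolute value is at most
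$$\Big(\sum_ik_0[x_i]^{1/2}\Big)^2\le\sum_ik[x_i].$$
Hence $k(t-s)1+D(s,t)$ is positive definite on each such interval.

Put
$$g_0=\frac{1-k(0)}{1-k}=(1-k(0))\sum_{m\ge0}k^m\in\mathcal P.$$
The identity
$$g_0\,(1+D)=(1-k(0))1+g_0\,(k1+D)$$
shows that $g_0(t-s)(1+D(s,t))$ is positive definite on the same intervals. Finally,
$$(1-|t-s|/\eta)_+=\eta^{-1}\int_{\mathbb R}1_{[x,x+\eta]}(s)\,1_{[x,x+\eta]}(t)\,dx .$$
Therefore $g(h)=(1-|h|/\eta)_+\,g_0(h)$ has the required properties. ∎

We next give two sources of negligible kernels. Put $\Delta_\eta(h)=(\eta-|h|)_+$.

**Lemma 2.5.** *Let $f$ have Lipschitz constant $C$ on a closed interval $J$ of length at most $\eta$. Then, on $J$,*
$$1_{s<t}\,(f(t)-f(s))\prec C\Delta_\eta,\qquad f(t)\prec\sup_J|f|+C(\eta+\Delta_\eta).$$
*Consequently, if $f$ is bounded and Lipschitz on $X$, then $f(s)$ and $f(t)$ are controlled on $X$, while $1_{s<t}(f(t)-f(s))$ and $f(t)-f(s)$ are negligible on $X$.*

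*Proof.* Extend $f'$ by zero outside $J$, and let $x$ be the left endpoint of $J$. In $L^2(\mathbb R)$ we have
$$1_{s<t}(f(t)-f(s))=\langle1_{[s,s+\eta]},f'1_{[t-\eta,t]}\rangle,\qquad f(t)-f(x)=\langle1_J,f'1_{[t-\eta,t]}\rangle.$$
Each moving family of indicators has Gram kernel $\Delta_\eta(t-s)$. The Cauchy–Schwarz inequality gives both majorants, and the rest follows from (2.2). ∎

If $D(s,t)=\int e^{i(\xi s+\zeta t)}d\nu(\xi,\zeta)$ for a finite complex measure $\nu$, then
$$D\prec k,\qquad k(h)=\int(e^{-i\xi h}+e^{i\zeta h})\,d|\nu|,\qquad k(0)=2\|\nu\|.\tag{2.6}$$
Let $\mathcal W$ be the algebra of functions on $[0,a]^2$ which have such a representation with $\int(1+|\xi|+|\zeta|)^\beta d|\nu|<\infty$ for some $\beta\in(0,1)$.

We write $\|\cdot\|_A$ for the norm of the Wiener algebra $A(\mathbb R)$ of Fourier transforms of integrable functions. This norm is invariant under dilations and is bounded by a constant times the Sobolev $H^1$ norm.

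**Lemma 2.7.** *If $Z\in\mathcal W$ vanishes on the diagonal, then the kernels*
$$1_{s<t}\,Z(s,t),\qquad 1_{s<t}\,\frac st\,Z(s,t),\qquad Z(s,t)$$
*are negligible on $[0,a]$.*

*Proof.* Put $h=t-s$. Since $Z(t,t)=0$,
$$Z(s,t)=\int(e^{-i\xi h}-1)\,e^{i(\xi+\zeta)t}\,d\nu.$$
Choose $\psi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\psi(2^jh)=1_{h>0}$. On the strip $|h|\le\eta$, only indices with $2^{-j}\le2\eta$ contribute.

For any $\varphi\in C_c^\infty(\mathbb R)$, comparing $\hat\varphi$ with its translate gives
$$\|\varphi(2^jh)(e^{-i\xi h}-1)\|_A\le C_\varphi\min(1,2^{-j}|\xi|)\le C_\varphi(2^{-j}|\xi|)^\beta.$$
Take $\varphi=\psi$, sum over the contributing $j$, and integrate against $|\nu|$. On the strip, $1_{s<t}Z$ then agrees with the Fourier transform of a measure of norm $O(\eta^\beta)$. It is negligible by (2.6).

For the second kernel write $s/t=1-h/t$. Where $\psi(2^jh)\ne0$ we have $t\ge h>2^{-j-1}$. Hence
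$$\frac ht\,\psi(2^jh)=\psi_1(2^jh)\,\omega(2^jt),\qquad \psi_1(x)=x\psi(x),\quad \omega(x)=\frac1{\max(|x|,1/2)}.$$
Since $\omega\in H^1\subseteq A(\mathbb R)$, the same estimate applies. For the third kernel, apply the first assertion to both $Z$ and $Z^\dagger$. ∎

**Definition 2.8.** *A function on $[0,\infty)$ is **tame** if it is bounded, continuous, locally Lipschitz on $(0,\infty)$, and satisfies*
$$\|f'(t)\|\le C(1+t^{\delta-1})\quad\text{almost everywhere}$$
*for some $C$ and some $\delta\in(0,1]$. The same definition applies on $[0,a]$.*

Bounded Lipschitz functions are tame, as is $\min(t,1)^\delta$. Sums, products and bounded inverses of tame functions are tame.

**Lemma 2.9.** *A tame function $f$ on $[0,a]$ has an extension $\tilde f$ to $\mathbb R$ such that*
$$f(s),\qquad f(t),\qquad\int_0^1f(us)\,du,\qquad\int_0^1\tilde f(t-us)\,du$$
*belong to $\mathcal W$. If $f$ is tame on $[0,\infty)$, then $f(t)$ is controlled and $f(t)-f(s)$ is negligible.*

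*Proof.* Choose a compactly supported, absolutely continuous extension with $\tilde f'\in L^p$ for some $p\in(1,2]$, and let $F$ be its Fourier transform. The Hausdorff–Young inequality gives $(1+|\xi|)F\in L^{p/(p-1)}$. Hölder's inequality then gives $(1+|\xi|)^\beta F\in L^1$ for $\beta<1-1/p$.

Fourier inversion proves the first assertion. For the second, use (2.6) and Lemma 2.7 on $[0,1]$, and Lemma 2.5 on $[1/2,\infty)$. ∎

## 3. Correcting the overlaps

Near $t=0$, all Kraus operators but one can be taken to tend to zero. We keep track of their orders of vanishing, which will be $t^{1/2}$ or $t$. Fix $a\in(0,1]$ and put $\tau(t)=\min(t,a)$.

**Definition 3.1.** *A **graded family** consists of finitely many tame functions $\ell_i:[0,\infty)\to M_d$, with levels $n_i\in\{0,1,2\}$, such that:*

1. *the formula $\Phi_t(\rho)=\sum_i\tau(t)^{n_i}\ell_i(t)\rho\,\ell_i(t)^*$ defines a dynamical map;*
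2. *exactly one function, denoted $v$, has level $0$; it satisfies $v(0)=1$ and is $C^1$ on $[0,a]$ with tame derivative.*

*Put $w_{ij}(t)=1$ if $n_i+n_j\le2$, and $w_{ij}(t)=\tau(t)$ otherwise. The family is **spanning** if the linear maps*
$$m_t:(y_{ij})\mapsto\sum_{i,j}w_{ij}(t)\,y_{ij}\,\ell_i(t)^*\ell_j(t)\in M_d$$
*satisfy $m_tm_t^*\ge c1$ for some $c>0$ and all $t\ge0$, with respect to the Hilbert–Schmidt inner products.*

**Theorem 3.2.** *Let $\Phi$ be given by a spanning graded family. Let $\Psi$ be a dynamical map with Stinespring isometries $Y_t$ which are constant on $[0,a]$, and for which $Y_s^*Y_t-1$ is negligible. Then $\{\Psi_t\circ\Phi_t\}$ is Hamiltonian. In particular, $\Phi$ is Hamiltonian.*

*Proof.* Put $\Gamma(s,t)=Y_s^*Y_t$ and $\mu(s,t)=\min(\tau(s),\tau(t))$. In $L^2[0,1]$ consider the vectors
$$u_0(t)=1_{[0,1]},\qquad u_1(t)=1_{[0,\tau(t)]},\qquad u_2(t)=\tau(t)1_{[0,1]},$$
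and the positive definite kernel $c_{ij}(s,t)=\langle u_{n_i}(s),u_{n_j}(t)\rangle$. We have $c_{ii}(t,t)=\tau(t)^{n_i}$ and $c_{ij}(s,t)=w_{ij}(t)\,q_{ij}(s,t)$, where
$$q_{ij}(s,t)=\begin{cases}1,&n_i=n_j=0,\\ \tau(t),&n_i=0<n_j,\\ \mu(s,t),&n_i=n_j=1,\\ \tau(s),&\text{otherwise.}\end{cases}$$

Define $G_0(h)=v(h)$ for $h\ge0$ and $G_0(h)=v(-h)^*$ for $h<0$. The error to be corrected is
$$E(s,t)=G_0(t-s)-\sum_ic_{ii}(s,t)\,\ell_i(s)^*\Gamma(s,t)\ell_i(t).\tag{3.3}$$
We have $E^\dagger=E$, and $E(t,t)=0$ because $\Phi_t$ preserves the trace. We need the following divisibility property.

**Lemma 3.4.** *For each $q\in\{1,\tau(s),\tau(t),\mu\}$ there is a negligible kernel $E_q$, vanishing on the diagonal, such that $E=qE_q$.*

*Proof.* On $[0,a]^2$ we have $\Gamma=1$. For $0\le s\le t\le a$, write
$$v(t-s)-v(s)^*v(t)=\big(v(t-s)-v(t)\big)-(v(s)-1)^*v(t).$$
This gives $E(s,t)=sZ(s,t)$, where
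$$Z(s,t)=-\int_0^1v'(t-us)\,du-\Big(\int_0^1v'(us)\,du\Big)^*v(t)-\sum_{n_i\ge1}t^{n_i-1}\ell_i(s)^*\ell_i(t).$$
Extend $v'|_{[0,a]}$ as in Lemma 2.9. Then $Z$ is defined on the whole square and its entries belong to $\mathcal W$. Also $Z(t,t)=0$ for $t>0$, and hence for $t=0$ by continuity.

By Lemma 2.7, the kernels $Z_1=1_{s<t}Z$ and $Z_2=1_{s<t}(s/t)Z$ are negligible on $[0,a]$. Since $E=E^\dagger$, on this square we may take
$$E_\mu=Z_1+Z_1^\dagger,\qquad E_{\tau(t)}=Z_2+Z_1^\dagger,\qquad E_{\tau(s)}=Z_1+Z_2^\dagger,\qquad E_1=tE_{\tau(t)}.$$

For $s,t\ge a/2$ put $E_q=E/q$. The two definitions agree on their overlap. Lemma 2.5 and the identities
$$\mu=\tau(t)-1_{s<t}\big(\tau(t)-\tau(s)\big),\qquad \frac1\mu=\frac1{\tau(t)}-1_{s<t}\Big(\frac1{\tau(t)}-\frac1{\tau(s)}\Big)$$
show that each $1/q$ is controlled on $[a/2,\infty)$, and that $c_{ii}(s,t)-\tau(t)^{n_i}$ is negligible there. The kernels $\ell_i(s)-\ell_i(t)$ and $\Gamma-1$ are negligible too. Hence the sum in (3.3) differs from $1$ by a kernel negligible on $[a/2,\infty)$.

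It remains to treat $G_0(t-s)-1$. The function $G_0-1$ is Lipschitz near $0$ and vanishes at $0$. On $[-\eta,\eta]$, each of its entries agrees with a Lipschitz function $f$ supported in $[-2\eta,2\eta]$ and satisfying $|f|\le C\eta$, $|f'|\le C$. Thus
$$\|f\|_A=\|f(\eta\,\cdot)\|_A=O(\eta),$$
and (2.6) shows that $G_0(t-s)-1$ is negligible. ∎

Returning to Theorem 3.2, define
$$m(s,t)y=\sum_{i,j}w_{ij}(t)\,y_{ij}\,\ell_i(s)^*\Gamma(s,t)\ell_j(t).$$
By Lemma 2.9, $m(s,t)-m_t$ is negligible. The right inverse $r_t=m_t^*(m_tm_t^*)^{-1}$ is tame, so $m(s,t)r_t-1$ is negligible. Near the diagonal, $m(s,t)$ therefore has the controlled right inverse
$$S(s,t)=r_t\big(m(s,t)r_t\big)^{-1}.$$

Let $D_{ij}(s,t)$ be the $(i,j)$ entry of $S(s,t)\big(E_{q_{ij}}(s,t)\big)$. Then $D$ is negligible and vanishes on the diagonal. Since $c_{ij}D_{ij}=w_{ij}(SE)_{ij}$, we have
$$\sum_{i,j}c_{ij}(s,t)D_{ij}(s,t)\,\ell_i(s)^*\Gamma(s,t)\ell_j(t)=E(s,t).\tag{3.5}$$
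Applying $\dagger$ shows that $D^\dagger$ also satisfies (3.5). Replacing $D$ by $(D+D^\dagger)/2$, we may assume $D=D^\dagger$.

Choose $g$ by Theorem 2.4, with support so small that (3.5) holds wherever $g(t-s)\ne0$. By the Schur product theorem, the kernel
$$C_{ij}(s,t)=c_{ij}(s,t)\,g(t-s)\big(\delta_{ij}+D_{ij}(s,t)\big)$$
is positive definite. Hence $C_{ij}(s,t)=\langle f_i(s),f_j(t)\rangle$ for vectors $f_i(t)$ in some Hilbert space. Put
$$W_t\xi=\sum_iY_t\ell_i(t)\xi\otimes f_i(t).$$
Because $C_{ij}(t,t)=\delta_{ij}\tau(t)^{n_i}$, this is a Stinespring isometry for $\Psi_t\circ\Phi_t$. Equations (3.3) and (3.5) give
$$W_s^*W_t=g(t-s)G_0(t-s),\qquad s,t\ge0,$$
and Proposition 1.4 applies. ∎

## 4. Differentiable dynamical maps

The Kraus operators of a channel $\Phi$ span a space $\mathcal E_\Phi$ which depends only on $\Phi$. The space of a composition is spanned by products of elements of the two spaces [2, §1 and Theorem 1.12]. Below, a product of operator spaces means the linear span of the products.

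The space $\mathcal E_\Phi^*\mathcal E_\Phi$ is the noncommutative graph of [7], and $\mathcal J^*\mathcal J$ is the Lindblad span used in quantum metrology [18]. The next result assumes no Markov property. Its two alternatives cover linear and quadratic initial decay.

**Theorem 4.1.** *Let $\Lambda$ be a $C^1$ dynamical map with tame derivative. Suppose that $\mathcal E_\Phi^*\mathcal E_\Phi=M_d$ for every $\varepsilon>0$ and every $\Phi$ in the closure of $\{\Lambda_t:t\ge\varepsilon\}$. Then $\Lambda$ is Hamiltonian in each of the following cases.*

1. *$\mathcal J^*\mathcal J=M_d$, where $\mathcal J=\mathcal J(\Lambda_0')$.*
2. *$\mathcal J(\Lambda_0')=\mathbb C1$, the map $\Lambda$ is $C^2$ near $0$ with $\Lambda_t''=\Lambda_0''+O(t^\delta)$ for some $\delta>0$, and $\mathcal J+\mathcal J^*=M_d$, where $\mathcal J=\mathcal J(\Lambda_0''-(\Lambda_0')^2)$.*

The proof requires a suitable choice of Kraus operators. The construction also shows that $\Lambda_0''-(\Lambda_0')^2$ is a Lindblad generator in the second case.

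**Lemma 4.2.** *Let $\Lambda$ be as in case $n$ of Theorem 4.1, where $n=1$ or $2$, but omit all requirements that a space equal $M_d$. For every sufficiently small $a$, the map $\Lambda$ is given by a graded family whose members other than $v$ have level $n$, and whose values at $0$ span $\mathcal J$.*

*Proof.* We first recall the square root estimate of Freidlin [10] and Phillips and Sarason [15], in a local form. Let $P$ be a $C^1$ positive semidefinite matrix function on $[t-h,t+h]$. Suppose that $\|P'\|\le Bh$ there and that $P'$ has Lipschitz constant $B$.

For a unit vector $x$ put $\alpha=\langle x,Px\rangle$. Taylor's formula at $t$, with increment $-\alpha'(t)/B$, gives
$$0\le\alpha(t)-\frac{\alpha'(t)^2}{2B}.$$
Work in an eigenbasis of $P(t)$, with eigenvalues $\lambda_p$. Applying this inequality in the span of two eigenvectors gives $|P'(t)_{pq}|\le\sqrt{2B(\lambda_p+\lambda_q)}$. Consequently, for every $\epsilon>0$,
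$$\Big|\Big(\frac d{dt}\sqrt{P(t)+\epsilon}\Big)_{pq}\Big|=\frac{|P'(t)_{pq}|}{\sqrt{\lambda_p+\epsilon}+\sqrt{\lambda_q+\epsilon}}\le\sqrt{2B}.\tag{4.3}$$
The resulting local Lipschitz bounds pass to $\sqrt P$ as $\epsilon\to0$.

Let $\chi(t)$ be the process matrix of $\Lambda_t$, so that $\chi(0)=e_0e_0^*$. Take $a$ so small that $\chi_{00}\ge1/2$ on $[0,3a]$ and, if $n=2$, the $C^2$ hypothesis holds there. Choose a smooth cutoff $0\le\theta\le1$ which equals $1$ on $[0,2a]$ and vanishes beyond $3a$. Put
$$x(t)=\theta(t)\frac{\chi(t)e_0}{\sqrt{\chi_{00}(t)}},\qquad v(t)=\sum_px_p(t)B_p,\qquad R(t)=\chi(t)-x(t)x(t)^*.$$
The Cauchy–Schwarz inequality for $\chi(t)$ gives $R(t)\ge0$. The function $v$ satisfies condition 2 of Definition 3.1, and $R'$ is tame.

Near $0$, the zeroth row and column of $R$ vanish, and $x_p(t)=O(t)$ for $p\ge1$. Thus $R(0)=0$, and $R'(0)$ is the block $\kappa$ of $\Lambda_0'$.

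If $n=2$, then $R'(0)=0$ and $\Lambda_0'(\rho)=K\rho+\rho K^*$, where $K=v'(0)$. The term $2K\rho K^*$ cancels in $\Lambda_0''-(\Lambda_0')^2$. The block $\kappa$ of this map is therefore $R''(0)\ge0$.

In either case put $\kappa_n=R^{(n)}(0)/n!$. For some $\delta\in(0,1]$,
$$\frac{d^m}{dt^m}\big(R(t)-t^n\kappa_n\big)=O(t^{n+\delta-m}),\qquad m=0,1,2.$$
Hence $P=R/t^n$ extends continuously with $P(0)=\kappa_n$, and satisfies $P'=O(t^{\delta-1})$ and $P''=O(t^{\delta-2})$ on $(0,2a]$.

For $t\le a$, apply (4.3) with $h=t/2$ and $B=Ct^{\delta-2}$. This gives $(\sqrt P)'=O(t^{\delta/2-1})$. For $t\ge a$, apply (4.3) to $R$, with $h=a/2$ and constant $B$. It follows that $\sqrt{R/\tau^n}$ is tame.

The functions
$$\ell_i(t)=\sum_p\Big(\sqrt{R(t)/\tau(t)^n}\Big)_{pi}B_p,$$
taken at level $n$ together with $v$, form a graded family for $\Lambda$. Their values at $0$ span $\mathcal J$ because $\sqrt{\kappa_n}$ and $\kappa_n$ have the same range. ∎

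*Proof of Theorem 4.1.* Take the family of Lemma 4.2. The range of $m_0$ is $\mathcal J^*\mathcal J$ in the first case and $\mathcal J+\mathcal J^*$ in the second. Thus $m_0$ is onto.

If the family were not spanning, the least eigenvalue of $m_tm_t^*$ would tend to zero along a sequence $t_k$ bounded away from $0$. Pass to a subsequence along which $\tau(t_k)$ and all $\ell_i(t_k)$ converge. The limits give Kraus operators for a channel $\Phi=\lim_k\Lambda_{t_k}$ with $\mathcal E_\Phi^*\mathcal E_\Phi\ne M_d$, contrary to hypothesis. Theorem 3.2 now applies. ∎

*Remark 4.4.* The spanning hypothesis at positive times cannot be omitted. If $\Lambda_t(\rho)=u_t\rho u_t^*$ on an interval, then $W_t\xi=u_t\xi\otimes\omega_t$ there. For small $h$, equation (1.5) forces $u_t^*u_{t+h}$ to be independent of $t$ up to a scalar. This fails for $u_t=e^{-it^2\sigma_x}$. The argument is that of the no-programming theorem [14]; see [17] for a related obstruction to exact control by a clock.

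*Remark 4.5.* In contrast with Theorem 1.9, some regularity beyond uniform continuity is needed here. Consider amplitude damping with Kraus operators
$$\operatorname{diag}(1,f(t)),\qquad\sqrt{1-|f(t)|^2}\,|e_0\rangle\langle e_1|.$$
Any dilation satisfies
$$U_t(e_0\otimes\Omega)=e_0\otimes\psi_t,\qquad U_t(e_1\otimes\Omega)=f(t)e_1\otimes\psi_t+e_0\otimes\varphi_t.$$
For fixed $s>0$, both $\langle\psi_s,\psi_t\rangle$ and $f(t)\langle\psi_s,\psi_t\rangle$ are matrix coefficients of $U_t$, hence Fourier transforms of measures. The first equals $1$ at $t=s$. By Wiener's lemma, $f$ belongs locally to $A(\mathbb R)$ at $s$.

There are Hölder functions of order $1/2$ which do not belong locally to $A(\mathbb R)$ [19, Ch. VI, §3]. Add a small one, supported in $[1,2]$, to $e^{-t/2}$. The resulting dynamical map satisfies the spanning hypotheses of case 1 and is not Hamiltonian.

## 5. The dilation of a master equation

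Let $t\mapsto\mathcal L_t$ be a bounded measurable family of Lindblad generators. Its propagator is defined by
$$\partial_t\Lambda_{t,s}=\mathcal L_t\Lambda_{t,s},\qquad\Lambda_{s,s}=\mathrm{id}.\tag{5.1}$$
We call the dynamical map $\Lambda_t=\Lambda_{t,0}$ the *solution* of (5.1).

Taking the square root of the block $\kappa$ gives bounded measurable coefficients $K(t),L_j(t)$ in (1.8). Let $K_{t,s}$ be the propagator of $K(t)$ on $H$.

Let $\mathcal F$ be the $L^2$ space of finite sequences $\omega=((r_1,j_1),\dots,(r_m,j_m))$ with $0<r_1<\dots<r_m$. We use Lebesgue measure in the times and counting measure in the labels, and give the empty sequence mass one. Define
$$(V_t\xi)(\omega)=K_{t,r_m}L_{j_m}(r_m)K_{r_m,r_{m-1}}\cdots L_{j_1}(r_1)K_{r_1,0}\,\xi\tag{5.2}$$
if all $r_i<t$, and $(V_t\xi)(\omega)=0$ otherwise. For the empty sequence the value is $K_{t,0}\xi$. The Dyson series for (5.1) says precisely that $V_t$ is a Stinespring isometry for $\Lambda_t$.

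**Proposition 5.3.** *The kernel $V_s^*V_t-1$ is negligible.*

*Proof.* For $s\le t$, formula (5.2) gives $V_s^*V_t=\Lambda_s^*(K_{t,s})$. On an interval $[x,x+\eta]$ with $\eta\le1$, it follows that
$$1_{s<t}(V_s^*V_t-1)=\Lambda_s^*\Big(1_{s<t}(K_{t,x}-K_{s,x})\,K_{s,x}^{-1}\Big).$$
The functions $\Lambda_s^*$, $K_{s,x}$ and $K_{s,x}^{-1}$ are bounded and Lipschitz there, with constants independent of $x$ and $\eta$. Lemma 2.5 and (2.2) give a majorant independent of $x$ whose value at zero is $O(\eta)$. Apply $\dagger$ to obtain the part $s>t$. ∎

For a Lindblad generator $\mathcal L$ with jump space $\mathcal J$, define its *quadratic span* by
$$\mathcal Q(\mathcal L)=\mathcal J^*\mathcal J+\mathcal J\mathcal J+(\mathcal J\mathcal J)^*=\operatorname{span}\{1,\ L_i,\ L_i^*,\ L_i^*L_j,\ L_iL_j,\ L_i^*L_j^*\}.$$

**Theorem 5.4.** *For a Lindblad generator $\mathcal L$ on $M_d$, the following are equivalent.*

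1. *$\mathcal Q(\mathcal L)=M_d$.*
2. *For every bounded measurable family of Lindblad generators $\mathcal L_t$ which is tame on some interval $[0,\varepsilon]$ and has $\mathcal L_0=\mathcal L$, the solution of (5.1) is Hamiltonian.*
3. *For every Hermitian $X$, the solution with $\mathcal L_t=\mathcal L-i\min(t,1)^{1/3}[X,\cdot\,]$ is Hamiltonian on some interval $[0,\varepsilon]$.*

*Proof.* Assume condition 1, and let $\mathcal L_t$ be as in condition 2. Let $\tilde\Lambda_{t,s}$ be the propagator of the tame family $\tilde{\mathcal L}_t=\mathcal L_{\min(t,\varepsilon)}$. We use the factorization
$$\tilde\Lambda_{t,0}=\tilde\Lambda_{t,t/2}\circ\tilde\Lambda_{t/2,0}.$$
The two factors are dynamical maps, with derivatives
$$\tilde{\mathcal L}_t\tilde\Lambda_{t,t/2}-\tfrac12\tilde\Lambda_{t,t/2}\tilde{\mathcal L}_{t/2}\qquad\text{and}\qquad\tfrac12\tilde{\mathcal L}_{t/2}\tilde\Lambda_{t/2,0}.$$
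Both derivatives are tame and equal $\mathcal L/2$ at $0$.

Apply Lemma 4.2 to both factors, with $n=1$ and the same $a\le\varepsilon$. Multiply the two families term by term and add the levels. This gives a graded family for $\tilde\Lambda_{t,0}$.

At $t=0$, its members of level at most one span $\mathcal J$, and all its members together span $\mathcal J\mathcal J$. Hence the range of $m_0$ is $\mathcal Q(\mathcal L)=M_d$. Decrease $a$ so that $m_t$ is onto for $0\le t\le a$, and keep every member of the family constant after time $a$. We obtain a spanning graded family for $\Phi_t=\Lambda_{\tau(t),0}$.

The map $\Psi_t=\Lambda_{t,\tau(t)}$ solves the master equation with generator $1_{t>a}\mathcal L_t$. Its isometries (5.2) are constant on $[0,a]$, and Proposition 5.3 applies to them. Since $\Lambda_t=\Psi_t\circ\Phi_t$, Theorem 3.2 proves condition 2.

Condition 3 follows directly from condition 2.

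Finally, suppose that $\mathcal Q=\mathcal Q(\mathcal L)\ne M_d$. Since $\mathcal Q$ is self-adjoint, there is a Hermitian $X$ with $\operatorname{tr}X^2=1$ and $\operatorname{tr}(XQ)=0$ for all $Q\in\mathcal Q$. Suppose that the corresponding solution in condition 3 is Hamiltonian near $0$, with isometries $W_t$ satisfying (1.5).

For small $t$ and $0\le r\le r'\le t$ we have
$$K_{r',r}=1+O(t),\qquad K_{t,0}=1+tK-i\phi(t)X+O(t^2),\qquad \phi(t)=\tfrac34t^{4/3}.$$
The part of (5.2) with at least three jumps has norm $O(t^{3/2})$. Replacing the propagators by $1$ in the one-jump and two-jump parts causes an error of at most the same order. Since $W_t=(1\otimes T_t)V_t$ for a contraction $T_t$, we obtain, uniformly for unit vectors $\xi$,
$$W_t\xi=K_{t,0}\xi\otimes e(t)+\sum_jL_j\xi\otimes e_j(t)+\sum_{i,j}L_iL_j\xi\otimes e_{ij}(t)+O(t^{3/2}).$$
Here $\|e(t)\|\le1$, $\|e_j(t)\|\le t^{1/2}$ and $\|e_{ij}(t)\|\le t$.

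Put $c(s,t)=\langle e(s),e(t)\rangle$. For $s,t\le2h$ it follows that
$$W_s^*W_t=c(s,t)K_{s,0}^*K_{t,0}+Q(s,t)+O(h^{3/2}),\tag{5.5}$$
where $Q(s,t)\in\mathcal Q$ and $\|Q(s,t)\|=O(h^{1/2})$.

We now compare $W_0^*W_h$ and $W_h^*W_{2h}$, both of which equal $G(h)$. Since $G(h)\to1$, equation (5.5) gives
$$c(0,h)\to1,\qquad c(h,2h)-c(0,h)=O(h^{1/2}).$$
Both $1$ and $K+K^*$ belong to $\mathcal Q$. Pairing (5.5) with $X$ therefore gives, for $s=0$ and $s=h$,
$$\operatorname{tr}(XG(h))=c(0,h)\Big(h\operatorname{tr}(XK)-i\big(\phi(s+h)-\phi(s)\big)\Big)+O(h^{3/2}).$$
Subtracting, we find $\phi(2h)-2\phi(h)=O(h^{3/2})$. This is impossible, since the left side is a nonzero multiple of $h^{4/3}$. Thus condition 3 implies condition 1. ∎

Condition 1 holds for the $d-1$ jump operators $|e_0\rangle\langle e_j|$, $1\le j<d$. Its failure is a real algebraic condition on the jump operators, so it holds for almost every choice of at least $d-1$ of them. For qubits it takes the following form.

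**Corollary 5.6.** *Let $\mathcal L_t$ be a bounded measurable family of Lindblad generators on $M_2$ which is Lipschitz near $0$. Its solution is Hamiltonian, provided that $\mathcal J(\mathcal L_0)$ is not contained in $\operatorname{span}\{1,S\}$ for any Hermitian $S$.*

*Proof.* Suppose that $\mathcal Q(\mathcal L_0)\ne M_2$. After a unitary change of basis, this space is orthogonal to $\sigma_z$. The traceless parts of the jump operators then have the form $\alpha_j\sigma_-+\beta_j\sigma_+$.

Orthogonality of $\mathcal J^*\mathcal J$ to $\sigma_z$ gives $\bar\alpha_i\alpha_j=\bar\beta_i\beta_j$ for all $i,j$. Hence $\alpha_j=e^{i\vartheta}\beta_j$ for a single real $\vartheta$. All these traceless parts are therefore multiples of one Hermitian matrix, contrary to hypothesis. Apply Theorem 5.4. ∎

In the excluded case, pure dephasing, a dilation can fail to exist even when the coefficients are analytic.

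*Example 5.7.* On $0\le t\le1$ consider
$$\mathcal L_t(\rho)=-it[\sigma_x,\rho]+\sigma_z\rho\sigma_z-\rho.$$
The operators in (5.2) with $m$ jumps have the form $e^{-t/2}\sigma_z^me^{-i\vartheta\sigma_x}$, where $|\vartheta|\le t^2/2$. For $m=1$ and $m=2$, the angle $\vartheta$ is a nonconstant continuous function of the jump times. These operators span $M_2$, so $\Lambda_t$ is interior for every $t>0$.

Put $u_t=e^{-it^2\sigma_x/2}$. Replacing $\vartheta$ by $0$ in all terms with at least one jump shows that any dilation would satisfy
$$W_t\xi=u_t\xi\otimes e(t)+\sigma_z\xi\otimes e_1(t)+\xi\otimes e_2(t)+O(t^{5/2}),$$
with $\|e(t)\|\le1$ and $\|e_1(t)\|,\|e_2(t)\|=O(t^{1/2})$. Thus, for $s=0$ and $s=h$,
$$G(h)=c(s,s+h)\,u_s^*u_{s+h}+Q+O(h^{5/2}),$$
where $Q\in\operatorname{span}\{1,\sigma_z\}$ has norm $O(h^{1/2})$.

Continuity of $G$ gives $c(s,s+h)\to1$. Hence $h^{-2}\operatorname{tr}(\sigma_xG(h))$ tends to $-i$ when computed with $s=0$, and to $-3i$ when computed with $s=h$. The solution is therefore not Hamiltonian on any interval $[0,\varepsilon]$, and the limit in Davies' formula cannot be removed for it.

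If we add the jump operator $\sqrt\gamma\,\sigma_-$ with any $\gamma>0$, then Corollary 5.6 gives an exact Hamiltonian dilation on $[0,1]$.
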